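\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\mathsf p}

\begin{document}

\title[The Pareto PAM beyond the heaviest-tailed regime]{Asymptotics for the parabolic Anderson model with Pareto potential beyond the heaviest-tailed regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We study the total mass of the parabolic Anderson model on $\Z^d$, started from a point mass, with an i.i.d.\ Pareto potential of parameter $\alpha>d$. The full asymptotics of the total mass were recently found for $\alpha<2d$. We treat all larger $\alpha$. For $d\ge3$ we expand its logarithm up to $o(1)$, for every $\alpha$, in terms of the localisation site and the potential next to it. For $d=2$ such an expansion exists if and only if $\alpha<8$. At $\alpha=8$ the remainder is given by the KPZ equation at a random time. For $\alpha>8$ its fluctuations diverge, and they have a Tracy--Widom limit when $\alpha<14$. For $d=1$ the remainder is asymptotically Gaussian for all $\alpha\ge2$.}
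\end{quote}

{\small {\bf AMS Subject Classification:} Primary 60H25; Secondary 82C44, 60K37.}

\section{Introduction}

Let $\{\xi(x):x\in\Z^d\}$ be independent, with $\mathrm P(\xi(x)>s)=s^{-\alpha}$ for $s\ge1$. The parabolic Anderson model is the equation
\[
\partial_tu(t,x)=\Delta u(t,x)+\xi(x)u(t,x),\qquad u(0,x)=\mathbf 1_{\{0\}}(x),
\]
where $(\Delta g)(x)=\sum_{|y-x|=1}(g(y)-g(x))$ and $|\cdot|$ is the $\ell_1$ norm; see \cite{k} for background. For $\alpha>d$ it has a solution given by the Feynman--Kac formula \cite{gm}. We are interested in the total mass $U(t)=\sum_xu(t,x)$. We write $m_k=\alpha/(\alpha-k)$, $k<\alpha$, for the moments of $\xi(0)$, and put $\mu=m_1$, $\sigma^2=m_2-\mu^2$ and
\[
q=\frac d{\alpha-d},\qquad a_t=\Big(\frac t{\log t}\Big)^{q},\qquad r_t=a_t^{\alpha/d}.
\]

The leading order $ta_t$ of $\log U(t)$ was found in \cite{hms}. K\"onig, Lacoin, M\"orters and Sidorova \cite{klms} proved that the solution concentrates at a single site. With probability tending to one this site is the maximiser $Z_t$ of
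\[
\Psi_t(x)=\xi(x)-q\frac{|x|}t\log t,
\]
and
\begin{equation}\label{XY}
\big(Z_t/r_t,\ \xi(Z_t)/a_t\big)\Rightarrow(X,Y),
\end{equation}
where $(X,Y)$ has a density on $\{(x,y):y>q|x|\}$; see \cite[Propositions 8 and 9]{s}. Building on the one-dimensional work \cite{mps}, Sidorova \cite{s} showed for $d\ge2$ and $\alpha\in(d,2d)$ that
\begin{equation}\label{old}
\log U(t)=t\xi(Z_t)-2dt-|Z_t|\log\xi(Z_t)+\log N(Z_t)+\mu\frac{|Z_t|}{\xi(Z_t)}+o(1)
\end{equation}
in probability. Here $N(x)$ is the number of shortest paths from $0$ to $x$. For $d=1$ and $\alpha<2$ she showed that the $o(1)$ is replaced by a term with a non-degenerate limit law. The range $\alpha\ge2d$ was left open, because longer paths and intersections of paths are no longer negligible there.

To state our results, put
\[
K=\lfloor\alpha/(2d)\rfloor,\qquad\kappa=\lceil\alpha\rceil-1,\qquad\theta_t=(|Z_{t,1}|,\dots,|Z_{t,d}|)/|Z_t|.
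\]
Let $\lambda_t$ be the largest eigenvalue of $\Delta+2d+\xi$ on the ball $\{x:|x-Z_t|\le K\}$ with zero boundary conditions. Let $\cG_t$ be the $\sigma$-algebra generated by $Z_t$ and the potential in this ball. We define the remainder $\chi_t$ by
\begin{equation}\label{main}
U(t)=\exp\Big\{t\lambda_t-2dt-|Z_t|\log\lambda_t+\log N(Z_t)+|Z_t|\sum_{k=1}^{\kappa}\frac{c_k(\theta_t)}{\lambda_t^k}+\chi_t\Big\}.
\end{equation}
The coefficient $c_k(\theta)$ is deterministic and is computed from $\theta$ and $m_1,\dots,m_k$ by a finite procedure; see \eqref{c1d} for $d=1$ and \eqref{cd} for $d\ge2$. The first two are
\[
c_1=\mu,\qquad c_2=1+\frac{m_2}2\quad(d=1),\qquad c_2(\theta)=m_2-\frac{\mu^2}2+\sum_{i=1}^d\frac1{\theta_i}\quad(d\ge2).
\]
All limits below hold conditionally on $\cG_t$, in probability, and hence jointly with \eqref{XY}. Our first result completes the one-dimensional picture.

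\begin{theorem}\label{t1}
Let $d=1$ and let $\mathcal N$ be a standard normal variable.
\begin{itemize}
\item[(1)] If $\alpha>2$ then $\lambda_t\chi_t/(\sigma|Z_t|^{1/2})\Rightarrow\mathcal N$.
\item[(2)] If $\alpha=2$ then $(\chi_t-v_t)/\sqrt{2v_t}\Rightarrow\mathcal N$, where $v_t=|Z_t|\lambda_t^{-2}\log\lambda_t$.
\end{itemize}
\end{theorem}

The second result extends \eqref{old} to the largest possible range.

\begin{theorem}\label{t2}
Let $d\ge3$ and $\alpha>d$, or let $d=2$ and $\alpha\in(2,8)$. Then $\chi_t\to0$ in probability.
\end{theorem}

\begin{remark}
The terms with $k>\alpha/d$ in \eqref{main} tend to zero. For $\alpha<2d$ we have $\lambda_t=\xi(Z_t)$ and recover \eqref{old}. For $2d\le\alpha<3d$ we have $\lambda_t=\xi(Z_t)+2d/\xi(Z_t)+O(a_t^{-2})$ in probability, so \eqref{old} acquires the two terms $2dt/\xi(Z_t)$ and $(c_2(\theta_t)-2d)|Z_t|/\xi(Z_t)^2$.
\end{remark}

The remaining case is $d=2$, $\alpha\ge8$. Let $\mathcal Z$ solve the stochastic heat equation $\partial_T\mathcal Z=\frac12\partial_x^2\mathcal Z+\mathcal Z\,\Xi$ with $\mathcal Z(0,\cdot)=\delta_0$, where $\Xi$ is space-time white noise. Put $\cW(T)=\sqrt{2\pi T}\,\mathcal Z(T,0)$, so that $\log\cW$ is the normalised narrow wedge solution of the KPZ equation. Define
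\[
T_t=\frac{|Z_t|}{\theta_{t,1}\theta_{t,2}}\Big(\frac{\sigma^2}{\lambda_t^2}+\frac{2(m_3-2\mu m_2+\mu^3)}{\lambda_t^3}\Big)^2,
\]
which is of order $r_t^{1-8/\alpha}$.

\begin{theorem}\label{t3}
Let $d=2$.
\begin{itemize}
\item[(1)] If $\alpha=8$ then
\[
\chi_t\Rightarrow\log\cW\Big(\frac{\sigma^4|X|^3}{Y^4|X_1X_2|}\Big),
\]
where $\cW$ is independent of $(X,Y)$.
\item[(2)] If $8<\alpha<14$ then $(\chi_t+T_t/24)/(T_t/2)^{1/3}$ converges in law to the GUE Tracy--Widom distribution.
\item[(3)] If $\alpha\ge14$ and $\e\in(0,1/2)$ then $\chi_t=-T_t/24+o(|Z_t|\lambda_t^{-6+\e})$ in probability, and in particular $\chi_t/T_t\to-1/24$. Moreover, for any $\cG_t$-measurable $A_t$,
\[
\mathrm P\big(|\chi_t-A_t|\le\lambda_t^{1/2-\e}\big)\to0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
It follows that, for $d\ge2$, there is a $\cG_t$-measurable $A_t$ with $U(t)e^{-A_t}\to1$ in probability if and only if $d\ge3$ or $\alpha<8$.
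\end{remark}

For $d=2$ the paths leading to $Z_t$ form an undirected polymer of length $n\asymp r_t$ at inverse temperature $n^{-2/\alpha}$. Thus $\alpha=8$ corresponds to the scale $n^{-1/4}$ found for directed polymers by Alberts, Khanin and Quastel \cite{akq}, and the term $-T_t/24$ is the counterpart of the free energy asymptotics in \cite{nak}. For directed polymers at inverse temperature $n^{-\gamma}$, Tracy--Widom fluctuations are conjectured for all $\gamma\in(0,1/4)$. They were proved under moment matching conditions by Krishnan and Quastel \cite{kq}, and for general weights and $\gamma>1/5$ by Ransford \cite{ran}. Theorem~\ref{t3}(2) corresponds to $\gamma\in(1/7,1/4)$.

We do not identify the limit law for $d=2$ and $\alpha\ge14$. We expect it to be Tracy--Widom after further centring, but in that range the error in our comparison with the KPZ equation exceeds $T_t^{1/3}$.

\section{Notation and proof strategy}

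Put $f=f_t=1/\log\log\log t$, $R_t=(1+f)|Z_t|$ and $\Lambda_t=\{x:|x|<R_t\}$. Besides \eqref{XY}, we use two known facts about the model, valid for all $\alpha>d$.
\begin{itemize}
\item[(A)] Let $U_0(t)$ be the contribution to the Feynman--Kac formula from trajectories which end at $Z_t$ and make fewer than $R_t$ jumps. Then $U_0(t)/U(t)\to1$ in probability (\cite{klms}, in the form recorded in \cite[Section 2]{s}).
\item[(B)] The event $\mathcal E_t'=\{\xi(x)<(1-f)\xi(Z_t)\text{ for all }x\in\Lambda_t\setminus\{Z_t\}\}$ has probability tending to one \cite[Proposition 10]{s}.
\end{itemize}

We abbreviate $z=Z_t$, $n=|z|$, $\theta=\theta_t$, $\lambda=\lambda_t$ and $\beta=1/\lambda$. For $\delta_0>0$ let $\mathcal E_t\in\cG_t$ be the event that
\[
\delta_0\le\frac n{r_t}\le\frac1{\delta_0},\quad\delta_0\le\frac{\Psi_t(z)}{a_t}\le\frac{\xi(z)}{a_t}\le\frac1{\delta_0},\quad\min_i\theta_i\ge\delta_0,\quad\max_{0<|x-z|\le K}\xi(x)\le\log t.
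\]
Given $(z,\xi(z))$, the other values $\xi(x)$ are independent Pareto variables conditioned on $\Psi_t(x)<\Psi_t(z)$. By this and \eqref{XY}, $\liminf_t\mathrm P(\mathcal E_t)\to1$ as $\delta_0\downarrow0$. We therefore fix $\delta_0$ and work on $\mathcal E_t$, where
\begin{equation}\label{scales}
\xi(z)\le\lambda\le\xi(z)+2d,\qquad n\asymp\beta^{-\alpha/d}.
\end{equation}
All estimates are for large $t$ and are uniform on $\mathcal E_t$. The constants $c,C$ may depend on $d,\alpha,\delta_0$ and other fixed parameters. By symmetry we take $z=n\theta$.

Let $\mathrm P_t=\mathrm P(\,\cdot\,|\,\cG_t,\mathcal E_t')$. By (B), its total variation distance from $\mathrm P(\,\cdot\,|\,\cG_t)$ tends to zero in probability. Under $\mathrm P_t$ the values $\xi(x)$ with $x\in\Lambda_t$, $|x-z|>K$, are independent Pareto variables conditioned on
\begin{equation}\label{cond}
\xi(x)<b_x,\qquad\text{where }c\lambda\le b_x\le(1-f)\lambda.
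\end{equation}

Given a potential $\omega$, a nearest-neighbour path $y=(y_0,\dots,y_\ell)$ has weight
\[
w(y)=\prod_{i=0}^{\ell-1}\frac1{\lambda-\omega(y_i)}.
\]
Let $D(\omega)$ be the total weight of the paths from $0$ to $z$ which visit $z$ only at the end. Let $D_\Lambda(\omega)$ be the same sum restricted to paths in $\Lambda_t$. For a smooth test function we write $\|\psi\|=\max_{1\le k\le k_0}\|\psi^{(k)}\|_\infty$, where $k_0$ is a sufficiently large constant.

In Section~\ref{s_red} we reduce $U(t)$ to $D_\Lambda(\xi)$. The use of a local principal eigenvalue is familiar from lighter-tailed potentials \cite{fm}. We then replace $\xi$ by a bounded potential with the same first $\kappa$ moments, which removes the heavy tails from the problem. Section~\ref{s_1d} treats $d=1$.

In Sections~\ref{s_pre} and~\ref{s_multi} we sum over the longer paths by cutting them into irreducible pieces. This renewal structure, and the expansion \eqref{duh}, follow the approach of Ioffe and Velenik \cite{iv} to polymers at weak disorder. The outcome is that $D$ is close to a deterministic factor times the partition function of the shortest paths.

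For $d=2$ and $\alpha\ge8$ that approximation holds only in short strips. In Section~\ref{s_2d} we replace these strips, one at a time, by strips of the stochastic heat equation. Lindeberg's method was applied to polymers in \cite{kq}, and the idea of working in a short strip with random endpoints is from \cite{ran}. Those papers exchange single weights with log-gamma weights, whereas we exchange whole strips. Standard facts about the stochastic heat equation are collected in the Appendix.

\section{Reduction to a bounded potential}\label{s_red}

Let $\omega$ take values in $[0,(1-f)\lambda]$ away from $z$. Let $\Q$ be the probability measure on the paths counted in $D$ which is proportional to $w$, and let $P_x$ be the $\Q$-probability of visiting $x\ne z$. The following lemma holds equally for $D_\Lambda$.

\begin{lemma}\label{l_site}
\begin{itemize}
\item[(1)] The expected length of the path under $\Q$ is at most $3n$, and so $\sum_xP_x\le3n$. This remains true if $\lambda$ is replaced in $w$ by any number in $[\lambda,2\lambda]$.
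\item[(2)] Regard $D$ and $P_x$ as functions of $s=\omega(x)$. Then, for $k\ge1$,
\[
\partial_s\log D\ge\beta P_x(s),\qquad|\partial_s^k\log D|\le C(\beta/f)^kP_x(s),
\]
\[
P_x(0)\le P_x(s)\le\frac{\lambda-1}{\lambda-1-s}P_x(0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) A shortest path gives $D\ge(\beta/2)^n$, while $\sum_{\ell>2n}\ell(2d\beta/f)^\ell\le(\beta/2)^n$.

(2) Decomposing a path at its visits to $x$ gives $D=D_0+D_1/(\lambda-\Sigma-s)$. Here $D_0,D_1,\Sigma\ge0$ do not depend on $s$, the term $D_0$ is the weight of the paths avoiding $x$, and $\Sigma\le\sum_{\ell\ge2}(2d)^\ell(\beta/f)^{\ell-1}\le1$ accounts for an excursion from $x$. Hence
\[
P_x(s)=\frac{D_1}{D_0(\lambda-\Sigma-s)+D_1},\qquad\frac{\partial_s^kD}D=\frac{k!\,P_x(s)}{(\lambda-\Sigma-s)^k}.
\]
The claims follow, since $f\lambda/2\le\lambda-\Sigma-s\le\lambda$.
\end{proof}

We can now pass from the total mass to a sum over paths.

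\begin{prop}\label{p_red}
On $\mathcal E_t$ we have $\log U(t)=t\lambda-2dt+\log D_\Lambda(\xi)+o(1)$ in probability.
\end{prop}

\begin{proof}
We work on $\mathcal E_t'$. Let $\hat\lambda\in[\lambda,2\lambda]$ be the principal Dirichlet eigenvalue of $\Delta+2d+\xi$ on $\Lambda_t$, and let $\phi>0$ be its eigenfunction with $\phi(z)=1$. For $x\ne z$ we have
\[
\phi(x)=\frac1{\hat\lambda-\xi(x)}\sum_{|y-x|=1}\phi(y),\qquad\hat\lambda-\xi(x)\ge f\lambda.
\]
Iterating gives $\phi(x)\le(2d\beta/f)^{|x-z|}\le1$. It also shows that $\phi(0)$ equals $D_\Lambda(\xi)$ computed with $\hat\lambda$ in place of $\lambda$. If $u_\Lambda$ is the solution of the model with zero boundary conditions outside $\Lambda_t$, then
\[
U_0(t)\le u_\Lambda(t,z)\le\sum_xu_\Lambda(t,x)\phi(x)=e^{(\hat\lambda-2d)t}\phi(0)\le U(t).
\]
By (A), $\log U(t)=t\hat\lambda-2dt+\log\phi(0)+o(1)$ in probability.

Take the restriction of $\phi$ to the ball of radius $K$ around $z$ as a test function for $\lambda$. This gives
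\[
0\le\hat\lambda-\lambda\le\sum_{\substack{|x-z|=K,\ |y-z|=K+1\\|x-y|=1}}\phi(x)\phi(y)\le C(\beta/f)^{2K+1}.
\]
Since $t\asymp\beta^{1-\alpha/d}\log t$ and $2K+1>\alpha/d-1$, the right-hand side is $o(f/t)$. By Lemma~\ref{l_site}(1), replacing $\hat\lambda$ by $\lambda$ changes $\log\phi(0)$ by at most $3n\beta(\hat\lambda-\lambda)/f$. This tends to zero because $n\beta\le t$.
\end{proof}

The vector $(m_1,\dots,m_\kappa)$ lies in the convex hull of $\{(s,\dots,s^\kappa):s\ge1\}$. So there is a finitely supported law on $[1,\infty)$ with these first $\kappa$ moments. Let $\{\eta(x):x\in\Z^d\}$ be i.i.d.\ with this law. We write $\mathbb P$, $\E$ and $\|\cdot\|_p$ for probability, expectation and $L^p$ norm with respect to $\eta$, with $z$ and $\lambda$ held fixed.

\begin{prop}\label{p_bdd}
For every smooth $\psi$,
\[
\big|\mathrm E_t\psi(\log D_\Lambda(\xi))-\E\psi(\log D(\eta))\big|\le\|\psi\|\big(n\beta^\alpha\log^2t+o(1)\big).
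\]
\end{prop}

\begin{proof}
By Lemma~\ref{l_site}(2), replacing $\xi$ by $\eta$ at the sites with $0<|x-z|\le K$ changes $\log D_\Lambda$ by $O(\beta f^{-1}\log t)=o(1)$.

At each other site of $\Lambda_t\setminus\{z\}$, independently, use $\xi(x)$ with probability $r$ and $\eta(x)$ otherwise. The derivative in $r$ of the expectation of $\psi(\log D_\Lambda)$ is the expectation of
\[
\sum_x\big[\psi_x(\xi(x))-\psi_x(\eta(x))\big],
\]
where $\psi_x(s)$ is the value of $\psi(\log D_\Lambda)$ when the potential at $x$ is set to $s$. Lemma~\ref{l_site}(2) gives $|\psi_x^{(k)}(s)|\le C\|\psi\|f^{-k-1}\beta^kP_x(0)$ for $1\le k\le\kappa+1$. By \eqref{cond},
\[
|\mathrm E_t\xi(x)^k-m_k|\le C\beta^{\alpha-k}\quad(k\le\kappa),\qquad\mathrm E_t\xi(x)^{\kappa+1}\le C\beta^{\alpha-\kappa-1}\log\lambda.
\]
We expand $\psi_x$ at zero to order $\kappa$ and integrate over $\xi(x)$ and $\eta(x)$. This bounds the term $x$ by $C\|\psi\|f^{-\kappa-2}\beta^\alpha P_x(0)\log\lambda$. Now $P_x(0)$ is at most the value of $P_x$ in the mixed potential, and these values sum to at most $3n$. Integration over $r\in[0,1]$ gives the claim with $D_\Lambda(\eta)$ in place of $D(\eta)$.

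Finally, paths leaving $\Lambda_t$ have length at least $(1+f)n$. Their total $\eta$-weight is at most $2(4d\beta)^{(1+f)n}=o(\beta^n)$, while $D_\Lambda(\eta)\ge\beta^n$.
\end{proof}

By \eqref{scales}, the error in Proposition~\ref{p_bdd} is $o(1)\|\psi\|$ for $d\ge2$ and $O(\log^2t)\|\psi\|$ for $d=1$. From now on $D=D(\eta)$.

\section{One-dimensional case}\label{s_1d}

Let $\beta S_j$ be the total weight of the paths from $j$ to $j+1$ which visit $j+1$ only at the end. Splitting paths at first visits gives
\begin{equation}\label{rec}
D=\beta^n\prod_{j=0}^{n-1}S_j,\qquad S_j=\frac1{1-\beta\eta(j)-\beta^2S_{j-1}}.
\end{equation}
As $\eta$ is bounded, $\log S_j$ is analytic and uniformly bounded for $\beta$ in a fixed disc. We write
\begin{equation}\label{c1d}
\log S_j=\sum_{k\ge1}\beta^k\Pi_k(\eta(j),\dots,\eta(j-k)),\qquad c_k=\E\,\Pi_k.
\end{equation}
By \eqref{rec}, $\Pi_k$ is a polynomial of degree at most $k$, with $\Pi_1=\eta(j)$ and $\Pi_2=1+\eta(j)^2/2$.

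\begin{proof}[Proof of Theorem~\ref{t1}]
(1) The terms with $k>\kappa$ contribute $O(n\beta^{\kappa+1})=O(1)$ to $\log D$. For $2\le k\le\kappa$ the sum of $\Pi_k$ over $j$ has variance $O(n)$, by finite range dependence. Hence, in probability,
\[
\log D=n\log\beta+n\sum_{k\le\kappa}c_k\beta^k+\beta\sum_{j=0}^{n-1}(\eta(j)-\mu)+O(1+\beta^2\sqrt n).
\]
Since $\beta\sqrt n$ grows like a power of $t$, the claim follows from the central limit theorem and Propositions~\ref{p_red} and~\ref{p_bdd}.

(2) Here $n\beta^2\asymp1$, and we work directly under $\mathrm P_t$. The recursion \eqref{rec} also holds for $D_\Lambda(\xi)$, with $S_j\le2/f$. Therefore
\[
\log D_\Lambda(\xi)=n\log\beta+\sum_{j=0}^{n-1}Y_j+O(f^{-2}),\qquad Y_j=-\log(1-\beta\xi(j))\in[0,\log(1/f)].
\]
For $j<n-1$, \eqref{cond} gives $\mathrm E_t\xi(j)=2+O(\beta)$, $\mathrm E_t\xi(j)^2=2\log\lambda+O(1)$ and $\mathrm E_t\xi(j)^3=O(\lambda)$. So $Y_j$ has mean $2\beta+\beta^2\log\lambda+O(\beta^2f^{-2})$ and variance $2\beta^2\log\lambda+O(\beta^2f^{-2})$. As $v_t\asymp\log t$ and $f^{-2}=o(\sqrt{v_t})$, Lindeberg's central limit theorem and Proposition~\ref{p_red} complete the proof.
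\end{proof}

\section{Preliminary estimates for $d\ge2$}\label{s_pre}

In this section and the next, $\theta$ is any probability vector in $\Theta=\{\theta:\min_i\theta_i\ge\delta_0/2\}$.

We call $\tau(x)=x_1+\dots+x_d$ the level of $x$, and call a step backward if it lowers the level. A path $\gamma$ with $\ell(\gamma)$ steps, $b(\gamma)$ of them backward, and displacement $v(\gamma)$ satisfies $\ell=\tau(v)+2b$. It is a \emph{bridge} if $\tau(\gamma_0)\le\tau(\gamma_i)<\tau(\gamma_\ell)$ for all $i<\ell$. Every bridge is, in a unique way, a concatenation of \emph{irreducible} bridges, which cannot be split further.

Let $\mathcal I$ be the set of irreducible bridges starting at $0$. Such a bridge makes a backward step from each level strictly between its endpoints. So it is either a single step $e_i$, or it has $b\ge1$, $\tau(v)\le b+1$ and $\ell\le4b$.

For $u\in(0,\infty)^d$ write $u^v=\prod_iu_i^{v_i}$ and define
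\[
\nu(\gamma)=u^{v(\gamma)}\beta^{2b(\gamma)}\,\E\prod_{i<\ell(\gamma)}\frac1{1-\beta\eta(\gamma_i)},\qquad\Phi(u,\beta)=\sum_{\gamma\in\mathcal I}\nu(\gamma).
\]
The series converges and is analytic for small $\beta$, locally uniformly in $u$. Its coefficient of $\beta^k$ is a Laurent polynomial in $u$ involving only the first $k$ moments of $\eta$. The irreducible bridges with $b=1$ visit the levels $0,1,0,1,2$. Hence, with $M=\E(1-\beta\eta(0))^{-1}$,
\begin{equation}\label{Phi}
\Phi(u,\beta)=M\sum_iu_i+\beta^2\Big(\sum_iu_i\Big)^3\sum_iu_i^{-1}+O(\beta^3).
\end{equation}

Consider the following equations for $(u,\mathsf h)$:
\begin{equation}\label{tilt}
\Phi(u,\beta)=1,\qquad u_i\partial_{u_i}\Phi(u,\beta)=\mathsf h\,\theta_i\quad(1\le i\le d).
\end{equation}
At $\beta=0$ they form a non-degenerate linear system with solution $(\theta,1)$. The implicit function theorem gives a solution $u=u(\theta)$ which is analytic in $(\theta,\beta)$, and $u=\theta/M+O(\beta^2)$ by \eqref{Phi}. We define the coefficients in \eqref{main} by
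\begin{equation}\label{cd}
c(\theta,\beta)=\sum_i\theta_i\log\frac{\theta_i}{u_i(\theta)}=\sum_{k\ge1}c_k(\theta)\beta^k.
\end{equation}
Solving \eqref{tilt} order by order shows that $c_k$ involves only the first $k$ moments of $\eta$. Also \eqref{Phi} gives $c=\log M+\beta^2\sum_i\theta_i^{-1}+O(\beta^3)$, which yields the stated values of $c_1$ and $c_2$.

From now on $u=u(\theta)$, so that $\nu$ is a probability measure on $\mathcal I$. Let $\nu_0$ give mass $\theta_i$ to the step $e_i$. Under both $\nu$ and $\nu_0$ the vector $v-\tau(v)\theta$ has mean zero. For every fixed $A$,
\begin{equation}\label{close}
\sum_{\gamma\in\mathcal I}|\nu(\gamma)-\nu_0(\gamma)|A^{\ell(\gamma)}\le C\beta^2.
\end{equation}
Let $g(x)$ and $g_0(x)$ be the probabilities that the walks from $0$ with increments $v(\gamma)$, under $\nu$ and $\nu_0$ respectively, visit $x$. Thus $g_0(x)=N(x)\theta^x$ on the positive orthant.

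Fix $p\ge2$ and $L\ge1$, and put $\epsilon_k=(k+1)^{-(d-1)/2}$ and $\mathcal R_L=\sum_{k\le L}\epsilon_k$. For a random field $Y$ on the non-negative levels, let $\|Y\|_*$ be the least $A$ such that
\[
\sum_{\tau(x)=k}\|Y(x)\|_p^2\le A^2\epsilon_k,\qquad\sup_{\tau(x)=k}\|Y(x)\|_p\le A\epsilon_k\qquad\text{for all }0\le k\le L.
\]
Our first estimate compares the two walks. Its constants do not depend on $L$.

\begin{lemma}\label{l_g}
We have $\|g_0\|_*\le C$ and $\|g-g_0\|_*\le C\beta^2$.
\end{lemma}

\begin{proof}
Let $\bar x$ consist of the first $d-1$ coordinates of $x-\tau(x)\theta$. For $\omega\in[-\pi,\pi]^{d-1}$ put
\[
\hat g_k=\sum_{\tau(x)=k}g(x)e^{\mathrm i\omega\cdot\bar x},\qquad\varphi=\sum_i\theta_ie^{\mathrm i\omega\cdot\bar e_i},\qquad d_h=\sum_{\tau(v(\gamma))=h}(\nu-\nu_0)(\gamma)e^{\mathrm i\omega\cdot\bar v(\gamma)}.
\]
Then $|1-\varphi|\le C|\omega|^2$ and $|\varphi|\le e^{-c|\omega|^2}$, where we choose $c$ so small that $e^{c|\omega|^2}\le2$. By \eqref{close} and the centring, $|d_h|\le C\beta^24^{-h}$ and $|\sum_hd_h|\le C\beta^2|\omega|^2$.

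The resolvent identity $g=g_0+g*(\nu-\nu_0)*g_0$ reads
\[
\hat g_k=\varphi^k+\sum_{j<k}\hat g_jE_{k-j},\qquad E_m=\sum_{h\le m}d_h\varphi^{m-h}.
\]
Writing $E_m=\sum_{h\le m}d_h(\varphi^{m-h}-\varphi^m)+\varphi^m\sum_hd_h-\varphi^m\sum_{h>m}d_h$, we get
\[
|E_m|\le C\beta^2\big(|\omega|^2e^{-cm|\omega|^2}+2^{-m}\big).
\]
Hence $\sum_me^{cm|\omega|^2/2}|E_m|\le C\beta^2$. Induction on $k$ now gives $|\hat g_k|\le2e^{-ck|\omega|^2/2}$ and $|\hat g_k-\varphi^k|\le C\beta^2e^{-ck|\omega|^2/2}$. The lemma follows by Fourier inversion and Plancherel's identity.
\end{proof}

For $\gamma\in\mathcal I$ let $\zeta(x,\gamma)=w(x+\gamma)/\E w(\gamma)-1$. This variable is centred and satisfies $|\zeta(x,\gamma)|\le C^{\ell(\gamma)}\beta$. It depends only on sites within distance $\ell(\gamma)$ of $x$ whose level is at least $\tau(x)$. Call a field $Y$ \emph{adapted} if each $Y(x)$ depends only on the levels below $\tau(x)$. For such $Y$, a signed measure $\rho$ on $\mathcal I$ and a deterministic field $\mathsf g$, put
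\[
\mathcal B_\rho(Y,\mathsf g)(x')=\sum_{\gamma\in\mathcal I}\rho(\gamma)\sum_xY(x)\,\zeta(x,\gamma)\,\mathsf g(x'-x-v(\gamma)).
\]
The next lemma controls all the fluctuations.

\begin{lemma}\label{l_bil}
We have $\|\mathcal B_\rho(Y,\mathsf g)\|_*\le\beta\mathcal R_L^{1/2}\|Y\|_*\|\mathsf g\|_*\sum_\gamma|\rho(\gamma)|C^{\ell(\gamma)}$.
\end{lemma}

\begin{proof}
By the triangle inequality we may fix $\gamma$, of length $\ell$. Split the sites $x$ into the $(3\ell)^d$ residue classes modulo $3\ell\Z^d$, and order each class by level. Within a class the variables $Y(x)\zeta(x,\gamma)$ are martingale differences. By the inequalities of Burkholder and Minkowski, the squared $L^p$ norm of the sum over $x$ is at most
\[
C^\ell\beta^2\sum_x\|Y(x)\|_p^2\,\mathsf g(x'-x-v(\gamma))^2.
\]
Suppose $\|Y\|_*=\|\mathsf g\|_*=1$. Let $\tau(x')=k$ and $k'=k-\tau(v(\gamma))\ge0$. The last sum is at most
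\[
\sum_{j+j'=k'}\min\{\epsilon_j\epsilon_{j'}^2,\epsilon_j^2\epsilon_{j'}\}\le C\mathcal R_L\epsilon_{k'}^2.
\]
Its total over all $x'$ of level $k$ is at most $\sum_{j+j'=k'}\epsilon_j\epsilon_{j'}\le C\mathcal R_L\epsilon_{k'}$. Finally, $\epsilon_{k'}\le C^\ell\epsilon_k$.
\end{proof}

\section{Multidimensional case}\label{s_multi}

Let $G(x,x')$ be the total weight of all paths from $x$ to $x'$, and $B(x,x')$ that of the bridges. Put $\zeta(x)=\zeta(x,e_1)=M^{-1}(1-\beta\eta(x))^{-1}-1$. If $x'-x$ lies in the positive orthant, let $W(x,x')$ be the average of $\prod_{i<\ell}(1+\zeta(y_i))$ over the shortest paths $y$ from $x$ to $x'$. For $\tau(v)=L$ and $v/L\in\Theta$ define
\[
\bar G(v)=\beta^LN(v)e^{Lc(v/L,\beta)}.
\]
The following proposition shows that the longer paths affect only this deterministic factor.

\begin{prop}\label{p_dir}
Let $p\ge2$ and $\tau(v)=L$, and suppose that $\beta^2\mathcal R_L\to0$.
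\begin{itemize}
\item[(1)] For every $\theta\in\Theta$ we have $\E G(0,v)\le C\beta^Lu(\theta)^{-v}$.
\item[(2)] If $v/L\in\Theta$ and $B(0,v)\le H\le G(0,v)$, then
\[
\|H/\bar G(v)-W(0,v)\|_p\le C\beta^2,\qquad\|W(0,v)-1\|_p\le C\beta\mathcal R_L^{1/2}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Fix $\theta\in\Theta$. Put $\tilde B(x)=\beta^{-\tau(x)}u^xB(0,x)$, define $\tilde G$ likewise, and let $\tilde B_0(x)=g_0(x)W(0,x)$. The field $\tilde B(x)$ is a sum, over sequences of irreducible pieces leading to $x$, of products of the factors $\nu(\gamma)(1+\zeta(\cdot,\gamma))$. Expanding these products and sorting by the last factor $\zeta$ gives
\begin{equation}\label{duh}
\tilde B=g+\mathcal B_\nu(\tilde B,g),\qquad\tilde B_0=g_0+\mathcal B_{\nu_0}(\tilde B_0,g_0).
\end{equation}
Both fields are adapted and have finite norm, since $\eta$ is bounded. Lemmas~\ref{l_g} and~\ref{l_bil} give $\|\tilde B\|_*+\|\tilde B_0\|_*\le C$ and $\|\tilde B_0-g_0\|_*\le C\beta\mathcal R_L^{1/2}$. Subtracting the two equations in \eqref{duh} yields
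\[
\tilde B-\tilde B_0=g-g_0+\mathcal B_\nu(\tilde B-\tilde B_0,g)+\mathcal B_{\nu-\nu_0}(\tilde B_0,g)+\mathcal B_{\nu_0}(\tilde B_0,g-g_0).
\]
The same lemmas and \eqref{close} then give $\|\tilde B-\tilde B_0\|_*\le C\beta^2$.

We now consider an arbitrary path $y$ from $0$ to $v$. Call $i$ a cut time if $\tau(y_k)<\tau(y_i)\le\tau(y_{k'})$ for all $k<i\le k'$. Each of the levels $0,\dots,L$ contains a cut time unless the path makes a backward step from it. So a path without cut times has $b>L$ and $\ell\le3b$. Any other path splits, at its first and last cut times, into an initial part, a bridge and a final part. Each outer part satisfies $\tau(v)\le b$ for its own displacement, and hence $\ell\le3b$. Both outer parts are empty exactly when $y$ is a bridge.

After multiplication by $\beta^{-\tau(v(\gamma))}u^{v(\gamma)}$, a path $\gamma$ with $\ell\le3b$ has weight at most $(C\beta^2)^b$. There are at most $C^b$ such paths with a given start or end. If the outer parts have $b$ backward steps in total, the normalised weight of the bridges between them has $L^p$ norm at most $C^{1+b}\epsilon_L$. Summing over $b\ge1$ gives
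\[
\|\tilde G(v)-\tilde B(v)\|_p\le C\beta^2\epsilon_L.
\]
This proves (1). For (2) take $\theta=v/L$. Then $\beta^{-L}u^v\bar G(v)=g_0(v)$, and $g_0(v)\ge c\epsilon_L$ by Stirling's formula.
\end{proof}

Since $n\beta^{\kappa+1}\to0$ for $d\ge2$, we have
\[
\log\bar G(z)=-n\log\lambda+\log N(z)+n\sum_{k\le\kappa}c_k(\theta)\beta^k+o(1).
\]
By Propositions~\ref{p_red} and~\ref{p_bdd}, it is therefore enough to prove Theorems~\ref{t2} and~\ref{t3} under $\mathbb P$, with $\chi_t$ replaced by
\[
\chi=\log\big(D/\bar G(z)\big).
\]

\begin{proof}[Proof of Theorem~\ref{t2}]
We have $\mathcal R_n\le C\log n$ for $d\ge3$ and $\mathcal R_n\le C\sqrt n$ for $d=2$. By \eqref{scales}, $\beta^2\mathcal R_n\to0$ in the stated range. Since $B(0,z)\le D\le G(0,z)$, Proposition~\ref{p_dir}(2) gives $D/\bar G(z)\to1$ in $L^2$.
\end{proof}

\section{Two-dimensional case with $\alpha\ge8$}\label{s_2d}

Let $\theta=z/n$ and $u=u(\theta)$, and put
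\[
\varrho=\theta_1\theta_2,\qquad\varsigma^2=\E\zeta(0)^2,\qquad T=n\varsigma^4/\varrho.
\]
Taylor expansion gives $\varsigma^2=\sigma^2\beta^2+2(m_3-2\mu m_2+\mu^3)\beta^3+O(\beta^4)$. Hence
\begin{equation}\label{TT}
T=T_t+O(n\beta^6).
\end{equation}

Fix a small $\delta>0$. We cut the levels into $J=\lceil n\beta^{4-\delta}\rceil$ strips, and set
\[
L=n/J\asymp\beta^{-4+\delta},\qquad n_j=\lfloor jL\rfloor,\qquad L_j=n_j-n_{j-1},\qquad\ell_0=\sqrt{\varrho L}.
\]
For $x\in\R$ let $[x]_j$ be the site of level $n_j$ with first coordinate $\lfloor\theta_1n_j+x\rfloor$. For $x,x'\in\R$ put $v=[x']_j-[x]_{j-1}$. Let $H_j(x,x')$ be $\beta^{-L_j}u^v$ times the total weight of the paths from $[x]_{j-1}$ to $[x']_j$ which reach level $n_j$ only at the end. For $j=J$ we require instead that they reach $[x']_J$ only at the end. Splitting paths at first visits to the levels $n_j$ gives
\begin{equation}\label{chain}
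\beta^{-n}u^zD=\int_{\R^{J-1}}\prod_{j=1}^JH_j(x_{j-1},x_j)\,dx,\qquad x_0=x_J=0.
\end{equation}

We call $(x_j)$ a \emph{skeleton}. A pair $(x,x')$ is \emph{good} if $|x'-x|\le\ell_0\log^4n$. Let $\mathcal S$ be the set of skeletons in which all consecutive pairs are good. These skeletons stay in $I=[-n^2,n^2]$. For good pairs write $W_j(x,x')=W([x]_{j-1},[x']_j)$.

Let $\p_s$ be the centred Gaussian density of variance $s$, and let $\p^j(x,x')=\p_{\varrho L_j}(x'-x)$. Let $\p^j\cW_j$ be the fundamental solution, between times $n_{j-1}$ and $n_j$, of
\begin{equation}\label{she}
\partial_s\mathcal Z=\tfrac\varrho2\,\partial_x^2\mathcal Z+\varsigma\mathcal Z\,\Xi,
\end{equation}
with $\Xi$ independent of $\eta$. By (S1) and (S2) in the Appendix,
\begin{equation}\label{chainc}
\int_{\R^{J-1}}\prod_{j=1}^J(\p^j\cW_j)(x_{j-1},x_j)\,dx\overset{\rm law}=\p_{\varrho n}(0)\,\cW(T).
\end{equation}
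Proposition~\ref{p_dir} and Lemma~\ref{l_she} give, for good pairs and all $p$,
\begin{equation}\label{small}
\|W_j(x,x')-1\|_p+\|\cW_j(x,x')-1\|_p\le C\beta^{\delta/4}.
\end{equation}
We begin with bounds that hold simultaneously for all endpoints.

\begin{lemma}\label{l_ker}
With probability tending to one, the following hold for all $j$ and all $x,x'\in I$.
\begin{itemize}
\item[(1)] $\cW_j\in[\frac12,2]$.
\item[(2)] If $(x,x')$ is good then $W_j\in[\frac12,2]$ and $H_j=(1+O(\beta^{2-\delta}))\,\p^jW_j$.
\item[(3)] Both $H_j$ and $\p^j\cW_j$ are at most $n^C\exp\{h^2/2-h(x'-x)/\ell_0\}$ for all $|h|\le\log^4n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{l_she} and a union bound over polynomially many squares. It implies (3) for $\p^j\cW_j$.

For $\theta'=(a,1-a)$ put $u'=u(\theta')$ and $\Gamma(a)=-\sum_i\theta_i'\log u_i'$. Differentiating $\Phi(u',\beta)=1$ in $a$ and using \eqref{tilt} gives $\Gamma'(a)=-\log(u_1'/u_2')$. Therefore
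\begin{equation}\label{tangent}
-\log(u')^v=L_j\Gamma(a)+\Gamma'(a)(v_1-L_ja).
\end{equation}
Since $c(\theta',\beta)=\log M+O(\beta^2)$ analytically in $a$, we also have $\Gamma''(a)=-1/\varrho+O(\beta^2+|a-\theta_1|)$.

For a good pair take $a=v_1/L_j$, so that $L_j(a-\theta_1)=x'-x+O(1)$. By Stirling's formula, \eqref{tangent} and Taylor expansion,
\[
\beta^{-L_j}u^v\bar G(v)=\frac{1+O(1/L)}{\sqrt{2\pi L_ja(1-a)}}\,\frac{u^v}{(u')^v}=\big(1+O(L^{-1/2}\log^{12}n)\big)\,\p^j(x,x').
\]
The error is $O(\beta^{2-\delta})$. Only polynomially many pairs of sites are involved. So (2) follows from Proposition~\ref{p_dir}(2) and Markov's inequality with large $p$.

For (3), choose $a$ with $\Gamma'(a)-\Gamma'(\theta_1)=-h/\ell_0$. Proposition~\ref{p_dir}(1) and \eqref{tangent} give
\[
\E H_j(x,x')\le Cu^v/(u')^v\le C\exp\{h^2/2-h(x'-x)/\ell_0\}.
\]
For each pair of sites, apply Markov's inequality with the optimal $h$ and take a union bound. Moving $x$ and $x'$ within their unit cells changes the bound by at most a constant factor.
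\end{proof}

Next we show that only good skeletons matter. The proof is a dyadic chaining argument of the kind used for last passage percolation in \cite{bss}.

\begin{lemma}\label{l_loc}
In each of \eqref{chain} and \eqref{chainc}, the proportion of the integral coming from $\mathcal S$ tends to one in probability.
\end{lemma}

\begin{proof}
Work on the event of Lemma~\ref{l_ker} and put $\Delta_j=(x_j-x_{j-1})/\ell_0$. Both kernels are at least $n^{-C}e^{-\Delta_j^2/2}$ on good pairs in $I$. Skeletons leaving $I$ are negligible in \eqref{chain} by Lemma~\ref{l_site}(1). In \eqref{chainc} their contribution has expectation at most $e^{-cn^3}$, while the integral is at least $n^{-CJ}$. So we may restrict to $I^{J-1}$.

Halve $\{1,\dots,J\}$ repeatedly, as evenly as possible. This produces a binary tree of intervals of depth $O(\log n)$. The slope of an interval is the average of $\Delta_j$ over it, so the root has slope zero. Suppose that the skeleton is not in $\mathcal S$. Following the branch towards a pair which is not good, we find an interval $\mathcal J$ with slope $|s|\le C\log^3n$ and a child whose slope differs from $s$ by more than $\log^2n$. With $m=|\mathcal J|$, this implies
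\begin{equation}\label{dev}
\sum_{j\in\mathcal J}|\Delta_j-s|\ge\frac m3\log^2n.
\end{equation}

Fix $\mathcal J$ and the positions at its two ends. Apply Lemma~\ref{l_ker}(3) with $h=s+\operatorname{sign}(\Delta_j-s)$, and use $\sum_{j\in\mathcal J}(\Delta_j-s)=0$. The integral of the product of the $m$ kernels over the interior positions satisfying \eqref{dev} is then at most
\[
n^{Cm}\exp\Big\{-\frac{ms^2}2-\frac m3\log^2n\Big\}.
\]
The interior positions within distance one of the linear interpolation contribute at least $n^{-Cm}e^{-ms^2/2}$. So \eqref{dev} has conditional probability at most $e^{-c\log^2n}$. A union bound over the at most $2J$ intervals finishes the proof.
\end{proof}

The key estimate is that all joint moments of a lattice strip are close to those of a continuum strip.

\begin{lemma}\label{l_mom}
For fixed $k$, uniformly in $j$ and in good pairs $(x_1,x_1'),\dots,(x_k,x_k')$,
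\[
\E\prod_{i=1}^kW_j(x_i,x_i')=\E\prod_{i=1}^k\cW_j(x_i,x_i')+O(\beta^{2-\delta}).
\]
\end{lemma}

\begin{proof}
We use the level as time and the first coordinate as space, and start the strip at time zero. The $i$th pair of sites defines a slope $a_i=\theta_1+O(\beta^{2-\delta})$. A uniform shortest path between them is a bridge $S_i$ of the walk with Bernoulli$(a_i)$ steps. For independent such bridges,
\begin{equation}\label{rep}
\E\prod_iW_j(x_i,x_i')=\mathbf E\prod_{s=0}^{L_j-1}\Big(1+\varsigma^2\sum_{i<i'}\mathbf 1_{\{S_i(s)=S_{i'}(s)\}}+O(\beta^3)\mathbf 1_{\mathcal M_s}\Big),
\end{equation}
where $\mathcal M_s$ is the event that at least two pairs meet at time $s$. The continuum moment is given by (S3). We regard the Brownian bridges there as bridges of Brownian motions with variance $\varrho$ and drifts $a_i$. In the present coordinates their endpoints are within distance one of those of the $S_i$.

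Expand \eqref{rep} and the exponential in (S3). A term of order $m$ is indexed by times $s_1<\dots<s_m$ and a meeting constraint at each of them. These times cut $[0,L_j]$ into gaps $r_0,\dots,r_m$. Apart from its coefficient, the term is a sum (or integral), over the constrained positions at these times, of a product of $k(m+1)$ transition kernels. It is divided by $k$ normalising kernels, each of order $L^{-1/2}$.

\emph{A priori bound.} A kernel over a gap $r$ has mass $O(1)$. Its supremum is $O((1+r)^{-1/2})$ on the lattice and $O(r^{-1/2})$ in the continuum. We bound the $k$ kernels in the longest gap by their suprema, which cancels the normalisation up to a factor $C(m+1)^{k/2}$. We then sum out the positions, moving away from this gap in both directions. Each of the other $m$ gaps is paired with one constraint. It contributes $C(1+r)^{-1/2}$ (in the continuum $Cr^{-1/2}$) for a single meeting, and $C(1+r)^{-1}$ for $\mathcal M_s$.

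After including the coefficients and summing over the gaps, each single meeting contributes a factor $C\beta^2\sqrt L\le C\beta^{\delta/2}$, and each $\mathcal M_s$ a factor $C\beta^3\log L$. Thus the following contribute $O(\beta^2)$ in total, in both expansions: the terms containing some $\mathcal M_s$, the terms with $m>4/\delta$, and the terms with $1\le m\le4/\delta$ in which some gap is at most $6$.

\emph{Comparison.} Let $\mathsf b_i(r,y)$ be the binomial kernel of the $i$th walk. For $r\ge4$, $|r'-r|\le2$ and $|y'-y|\le2$,
\begin{equation}\label{llt}
\big|\mathsf b_i(r,y)-\p_{\varrho r'}(y'-a_ir')\big|\le C\big(r^{-1/2}+\beta^{2-\delta}\big)\,\p_{Cr}(y-a_ir).
\end{equation}
This follows from Stirling's formula for $|y-a_ir|\le r^{2/3}$ and from Hoeffding's inequality otherwise. In particular, the normalising kernels agree up to a factor $1+O(\beta^{2-\delta})$.

In the remaining terms, we cut the continuum integrals into unit cells in time and space, and exchange the kernels one at a time using \eqref{llt}. The a priori bound applies to the kernels $\p_{Cr}$ as well. So the error at order $m$ is at most
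\[
C\beta^{2m}\sum_{s_1<\dots<s_m}\Big(\beta^{2-\delta}+\sum_{l=0}^mr_l^{-1/2}\Big)\prod_{l\ne l^*}r_l^{-1/2}\le C\big(\beta^{2-\delta}+\beta^2\log L+L^{-1/2}\big),
\]
where $l^*$ is the index of the longest gap. This is $O(\beta^{2-\delta})$.
\end{proof}

Let $V_j$ and $\mathcal V_j$ be $W_j$ and $\cW_j$ truncated to the interval $[\frac12,2]$. For $h\in\R$ and an index $0<i<J$ define
\[
F_h(V)=\log\Big(\frac1{\p_{\varrho n}(0)}\int_{\mathcal S}e^{hx_i}\prod_{j=1}^J(\p^jV_j)(x_{j-1},x_j)\,dx\Big),
\]
and define $F_h(\mathcal V)$ likewise. We have $\beta^{-n}u^z\bar G(z)=g_0(z)\sim\p_{\varrho n}(0)$ and $J\beta^{2-\delta}\le Cn\beta^{6-2\delta}$. So Lemmas~\ref{l_ker} and~\ref{l_loc} show that, in probability,
\begin{equation}\label{FF}
\chi=F_0(V)+O(n\beta^{6-2\delta})+o(1),\qquad F_0(\mathcal V)=\log\cW'+o(1),
\end{equation}
where $\cW'$ has the law of $\cW(T)$. It remains to exchange the strips.

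\begin{prop}\label{p_swap}
Uniformly in $h$ and $i$, we have $|\E\psi(F_h(V))-\E\psi(F_h(\mathcal V))|\le C\|\psi\|\,n\beta^{6-2\delta}$.
\end{prop}

\begin{proof}
The fields $V_j$ and $\mathcal V_j$, $1\le j\le J$, are independent. We replace $V_j$ by $\mathcal V_j$ for one $j$ at a time, conditioning on the other strips. The functional then has the form $A+\log\int V_j\,d\mathfrak m$, where $A$ is a constant and $\mathfrak m$ is a probability measure on good pairs. Neither depends on $V_j$ or $\mathcal V_j$.

Expand $y\mapsto\psi(A+\log y)$ at $y=1$, on $[\frac12,2]$, to order $\lceil8/\delta\rceil$. By \eqref{small} and Minkowski's inequality, the remainder has expectation $O(\|\psi\|\beta^2)$ for both fields. By \eqref{small} with large $p$, the truncation changes each joint moment by $O(\beta^2)$. So Lemma~\ref{l_mom} shows that the expectations of the Taylor polynomials differ by $O(\|\psi\|\beta^{2-\delta})$. Summing over $j$ proves the claim.
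\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Recall that $n\asymp\beta^{-\alpha/2}$ and $T\asymp n\beta^4$.

(1) If $\alpha=8$ then $n\beta^{6-2\delta}\to0$. By \eqref{FF} and Proposition~\ref{p_swap}, the laws of $\chi$ and $\log\cW(T)$ are asymptotically equal. Since $r_t=a_t^4$, \eqref{XY} gives $T_t\Rightarrow\sigma^4|X|^3/(Y^4|X_1X_2|)$. The claim follows from \eqref{TT} and the continuity of $\cW$.

(2) If $8<\alpha<14$ then $T\to\infty$, and $n\beta^{6-2\delta}=o(T^{1/3})$ for small $\delta$. Apply Proposition~\ref{p_swap} to $\psi(y)=\psi_0((y+T/24)/(T/2)^{1/3})$, with $\psi_0$ smooth and compactly supported. Then $\|\psi\|\le CT^{-1/3}$, and the claim follows from \eqref{TT}, \eqref{FF} and (S4).

(3) If $\alpha\ge14$ then $T^{1/3}\le Cn\beta^6$. Take $\delta=\e/3$. The argument of (2), with test functions on the scale $n\beta^{6-\e}$, gives
\begin{equation}\label{lln}
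F_0(V)=-T/24+o(n\beta^{6-\e})
\end{equation}
in probability. With \eqref{TT} and \eqref{FF} this proves the first assertion.

For the second, we follow the idea of Newman and Piza \cite{np} that a path confined to a narrow tube forces large fluctuations. Let $h=\beta^{3-\e}$, so that $n\beta^{6-\e}=o(h^2n)$ and $h^2n\to\infty$. Insert the factor $e^{\pm hx_i}$ into the integral \eqref{chainc}. By completing the square in $x_i$ and using the independence and stationarity in (S1), we see that in law this multiplies the integral by $\exp\{h^2\varrho\,n_i(n-n_i)/(2n)\}\le e^{h^2n/8}$. Hence (S4), Lemma~\ref{l_ker}(1) and Proposition~\ref{p_swap} give
\[
F_{\pm h}(V)\le-T/24+h^2n/4
\]
with probability tending to one, uniformly in $i$. Together with \eqref{lln} and Lemmas~\ref{l_ker} and~\ref{l_loc}, this yields
\begin{equation}\label{tube}
\Q(|x_i|>hn)\le o(1)+2\exp\{-h^2n+h^2n/4+o(h^2n)\}\to0
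\end{equation}
in probability, uniformly in $i$. Here $x_i$ is uniform on the unit cell of the first site visited at level $n_i$.

Let $\mathcal T=\{y:0\le\tau(y)<n,\ |y_1-\theta_1\tau(y)|\le3hn\}$, so that $|\mathcal T|\le Chn^2$. Suppose that $|x_{j-1}|\le hn$ and that the $j$th piece of the path in \eqref{chain} has length at most $hn$. Then the first visits to the levels $n_{j-1},\dots,n_j-1$ all lie in $\mathcal T$. By Lemma~\ref{l_site}(1), the $\Q$-expected number of pieces longer than $hn$ is at most $3/h$. This is $o(J)$, because $hn\ge c\beta^{-4-\e}\gg L$. With \eqref{tube} we conclude that $\sum_{y\in\mathcal T}P_y\ge n/2$ with probability tending to one.

Let $A\in\R$, $R=2\lambda^{1/2-\e}$ and $\psi(y)=\arctan((y-A)/R)$. As $\eta(y)$ varies over its bounded range, Lemma~\ref{l_site}(2) shows that $P_y$ and $\psi'(\chi)$ change by bounded factors, and that $\partial\chi/\partial\eta(y)\ge\beta P_y$. Conditioning on the other sites gives
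\[
\operatorname{Cov}(\psi(\chi),\eta(y))\ge c\beta\,\E[\psi'(\chi)P_y].
\]
We sum this over $y\in\mathcal T$ and use the Cauchy--Schwarz inequality, obtaining
\[
\frac{c\beta n}R\Big(\mathbb P(|\chi-A|\le R)-o(1)\Big)\le\operatorname{Cov}\Big(\psi(\chi),\sum_{y\in\mathcal T}\eta(y)\Big)\le Cn\sqrt h.
\]
Therefore $\sup_A\mathbb P(|\chi-A|\le R)\le C\beta^{\e/2}+o(1)\to0$. Propositions~\ref{p_red} and~\ref{p_bdd}, applied with a smooth bump function of width $R$, transfer this bound to $\chi_t$.
\end{proof}

\section{Appendix}

Write the fundamental solution of \eqref{she} from $(s,x)$ to $(s',x')$ as $\p_{\varrho(s'-s)}(x'-x)\,\cW(s,x;s',x')$. We use the following known facts.
\begin{itemize}
\item[(S1)] The fundamental solution has a positive continuous version which satisfies the Chapman--Kolmogorov identity, and it is independent over disjoint time intervals. The field $\cW(s,\cdot\,;s',\cdot)$ has mean one, is locally H\"older continuous in $L^2$, and its law is invariant under shifts of either space variable \cite[Sections 2 and 3]{ajrs}.
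\item[(S2)] By Brownian scaling, $\cW(s,x;s',x')$ has the law of $\cW(\varsigma^4(s'-s)/\varrho)$.
\item[(S3)] If $B_i$ are independent Brownian bridges of variance $\varrho$ from $(s,x_i)$ to $(s',x_i')$, then by \cite{bc}
\[
\E\prod_i\cW(s,x_i;s',x_i')=\mathbf E\exp\Big\{\varsigma^2\sum_{i<i'}\int_s^{s'}\delta_0(B_i(r)-B_{i'}(r))\,dr\Big\}.
\]
\item[(S4)] As $T\to\infty$, $(\log\cW(T)+T/24)/(T/2)^{1/3}$ converges in law to the GUE Tracy--Widom distribution \cite[Corollary 1.3]{acq}.
\end{itemize}
They imply the following uniform bound in a strip.

\begin{lemma}\label{l_she}
For every $p$ and every square $\mathcal Q\subset\R^2$ of side $\ell_0$, we have $\|\sup_{\mathcal Q}|\cW_j-1|\,\|_p\le C\beta^{\delta/4}$.
\end{lemma}

\begin{proof}
After scaling, $\cW_j$ is the normalised fundamental solution $\cW^\epsilon$ over unit time, with unit diffusivity and noise strength $\epsilon=\varsigma(L_j/\varrho)^{1/4}=O(\beta^{\delta/4})$. By (S1) we may take $\mathcal Q$ to be a square of bounded size at the origin. The $m$th Wiener chaos of $\cW^\epsilon$ is $\epsilon^m$ times that of $\cW^1$. By hypercontractivity, the $L^p$ norms of $\cW^\epsilon-1$ and of its increments are at most $C\epsilon$ times the corresponding $L^2$ norms for $\cW^1$. The claim follows from (S1) and Kolmogorov's continuity criterion with large $p$.
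\end{proof}

\end{document}
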